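\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\U}{{\rm U}}
\newcommand{\Zr}{{\rm Z}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Prim}{{\rm Prim}}
\newcommand{\Pf}{{\rm Pf}}
\newcommand{\sdet}{{\rm sdet}\,}
\newcommand{\SL}{{\rm SL}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\At}{\widetilde{\mathcal{A}}}
\newcommand{\Zt}{\widetilde{\rm Z}}
\newcommand{\oa}{\mathfrak{o}}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\pb}{\mathbf{p}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
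\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\vs}{\varsigma}
\newcommand{\ep}{\epsilon}
\newcommand{\qin}{q^{-1}}
\newcommand{\Rc}{\check R}
\newcommand{\ii}{{\rm i}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{\Large\bf Primitive ideals of twisted quantum algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the primitive ideals of the twisted quantized enveloping algebras
$\U'_q(\oa_N)$ and $\U'_q(\spa_{2n})$ for every nonzero complex $q$ which is not a
root of unity. The roots of the Sklyanin determinant attach to each central
character of $\U'_q(\oa_N)$ a reductive Lie algebra $\lf$ and an infinitesimal
character of $\lf$. Here $\lf$ is a sum of an orthogonal, a symplectic and several
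general linear Lie algebras. Apart from explicit corrections due to
finite-dimensional representations, the primitive ideals of $\U'_q(\oa_N)$ and of
$\U(\lf)$ with these characters form isomorphic ordered sets. We also show that the
prime ideals of infinite codimension in $\U'_q(\spa_{2n})$ form the same ordered
set as the prime ideals of $\U'_q(\oa_{2n})$ taken up to certain sign changes.
\end{abstract}

\section{Introduction}\label{sec:int}

Let $q$ be a nonzero complex number which is not a root of unity. The algebra
$\U'_q(\oa_3)$ has generators $x,y,z$ which satisfy
\[
q\,xy-yx=(q-\qin)z,\qquad q\,yz-zy=(q-\qin)x,\qquad q\,zx-xz=(q-\qin)y.
\]
It is a deformation of $\U(\oa_3)$, but in each dimension it has five irreducible
representations instead of one; see Havl\'\i\v cek and Po\v sta~\cite{hp}. The four
extra series can be traced in the limit $q\to1$. There $x,y,z$ turn into the
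commuting entries of the matrix
\[
A=\begin{pmatrix}1&0&0\\ x&1&0\\ y&z&1\end{pmatrix},
\]
and the Casimir element turns into the Markov polynomial $x^2+y^2+z^2-xyz$. Two
level surfaces of this polynomial are singular. The level $0$ has a node at the
origin, and the level $4$ has four nodes, one of which is $(2,2,2)$. If $A$ is read
as a bilinear form, then the Lie algebra of its automorphism group is $\oa_3$ at the
origin and $\spa_2$ at the other four nodes. One may therefore suspect that the
ideals of $\U'_q(\oa_3)$ are controlled by two different Lie algebras, and that the
value of the Casimir element decides between them.

The algebras $\U'_q(\oa_N)$ go back to Gavrilik and Klimyk~\cite{gk} and to Nelson
and Regge~\cite{nr}. Noumi~\cite{n} presented them by a reflection equation and
defined their symplectic counterparts $\U'_q(\spa_{2n})$. Casimir elements were
found by Noumi, Umeda and Wakayama~\cite{nuw}, Gavrilik and Iorgov~\cite{gi} and
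Molev, Ragoucy and Sorba~\cite{mrs}. Molev and Ragoucy~\cite{mr} constructed a
braid group action on $\U'_q(\oa_N)$ and studied the Casimir elements of both
families in the Poisson limit. In the orthogonal case this limit is the space of
Stokes matrices, whose symplectic leaves were related to congruence classes of
bilinear forms by Bondal~\cite{b}. The finite-dimensional irreducible
representations were classified by Iorgov and Klimyk~\cite{ik} for $\U'_q(\oa_N)$,
see also Wenzl~\cite{w}, and by Molev~\cite{m} for $\U'_q(\spa_{2n})$. At roots of
unity, Song and Zhang~\cite{sz} recently related the simple modules over such
algebras to twisted conjugacy classes.

Beyond finite dimensions, the basic problem is to describe the annihilators of the
irreducible representations, that is, the {\it primitive ideals\/}. For a reductive
Lie algebra this was done by Duflo~\cite{d}, Joseph~\cite{j} and Vogan~\cite{v}.
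The answer is given by left cells in Weyl groups, and in the classical types by
tableaux; see Barbasch and Vogan~\cite{bv} and Garfinkle~\cite{g}. The quantized
enveloping algebras were treated by Joseph and Letzter~\cite{jl}. These works use
the triangular decomposition and the adjoint action, and neither is available for
the twisted algebras. We know of no classification of their primitive ideals in the
literature beyond the smallest ranks.

In this paper we give such a classification for both families. Set
$n=\lfloor N/2\rfloor$. The Sklyanin determinant provides a monic polynomial $C(u)$
whose coefficients are central in $\U'_q(\oa_N)$. Under a central character $\chi$
it takes the form
\begin{equation}\label{roots}
(u-\qin)^{N-2n}\prod_{i=1}^n(u-y_i)(u-y_i^{-1}).
\end{equation}
Write $y_i=\zeta_i\,q^{2\la_i}$ with roots of unity $\zeta_i$, by the rule given in
Section~\ref{sec:red}, and group the roots according to the values
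$\zeta_i^{\pm1}$. The value $1$ contributes an orthogonal Lie algebra, the value
$-1$ a symplectic one, and every other pair of values a general linear one. Let
$\lf$ be their direct sum and regard $\la=(\la_1,\dots,\la_n)$ as an infinitesimal
character of $\lf$. Our main result, Theorem~\ref{thm:main}, is an isomorphism of
sets ordered by inclusion,
\[
\Prim_\chi\,\U'_q(\oa_N)\cong\Prim_\la\,\U(\lf),
\]
which holds for every $\chi$ after two corrections. On the right, the ideal of
finite codimension has to be removed if $\lf=\spa_N$. On the left, the annihilators
of the finite-dimensional representations of nonclassical type have to be
identified when they differ by a sign change of determinant $1$. Since the right
hand side is known, this determines all primitive ideals together with the
inclusions between those with a common central character.

The symplectic case has an answer with no analogue for Lie algebras. We prove in
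Theorem~\ref{thm:symp} that the prime ideals of infinite codimension in
$\U'_q(\spa_{2n})$ correspond to the prime ideals of $\U'_q(\oa_{2n})$, again with
an identification which only affects the nonclassical representations. Thus the
primitive spectra of $\spa_{2n}$ and of $\oa_{2n}$ are both visible in each of the
two twisted algebras.

The proofs pass through the algebra of quantum bilinear forms, on which the quantum
group $\SL_N$ acts. In Sections~\ref{sec:rea} and \ref{sec:st} we transfer ideals
to this algebra by a quantum Gram--Schmidt process, in the spirit of \cite{b}, and
find out which of its ideals arise in this way. In Section~\ref{sec:red} and the
Appendix we compare it with $\U(\lf)$. This step is modeled on Luna's slice theorem
and on Lusztig's reduction of affine Hecke algebras to graded ones~\cite{l}. It
uses the cyclotomic associator of Enriquez~\cite{e}, which was related to quantum
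symmetric pairs by De Commer, Neshveyev, Tuset and Yamashita~\cite{dnty}. It also
uses the idea, developed by Ben-Zvi, Brochier and Jordan~\cite{bbj}, that a braided
module category receives a map from a reflection equation algebra.

\section{Reflection equation algebras}\label{sec:rea}

Our notation for $R$-matrices follows \cite{mr}. Let
\[
R=q\sum_iE_{ii}\ot E_{ii}+\sum_{i\ne j}E_{ii}\ot E_{jj}
+(q-\qin)\sum_{i<j}E_{ij}\ot E_{ji}
\]
with the indices running from $1$ to $N\geqslant2$, and let $R^t$ be its transpose
in the first factor. The algebra $\At$ of {\it quantum bilinear forms\/} is
generated by the entries $x_{ij}$ of an $N\times N$ matrix $X$ subject to
\begin{equation}\label{re}
R\,X_1R^tX_2=X_2R^tX_1R.
\end{equation}
The algebra $\Uc=\U'_q(\oa_N)$ is its quotient by the relations
$x_{ij}=\delta_{ij}$ for $i\leqslant j$. We write $\pi$ for the quotient map and
$S=[s_{ij}]$ for $\pi(X)$. By \cite[Section~2]{mrs}, the lexicographically ordered
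monomials in the $x_{ij}$ span $\At$, those in the $s_{ij}$ with $i>j$ form a basis
of $\Uc$, and $\Uc$ embeds into the domain $\U_q(\gl_N)$. The algebra $\Uc$ is also
presented by the generators $s_i=s_{i+1,i}$, which commute for $|i-j|>1$ and satisfy
\begin{equation}\label{serre}
s_i^2s_j-(q+\qin)s_is_js_i+s_js_i^2=-\qin(q-\qin)^2s_j\qquad\text{for}\quad|i-j|=1;
\end{equation}
see \cite[Section~2]{mr}. Any diagonal matrix $\vs$ with entries $\pm1$ defines an
automorphism $S\mapsto\vs S\vs$ of $\Uc$, which we call a {\it sign change\/}.

Let $g=[g_{ij}]$ be the generator matrix of the bialgebra of quantum matrices, so
that $R\,g_1g_2=g_2g_1R$. Then also
\begin{equation}\label{rtt}
g_1^tR^tg_2=g_2R^tg_1^t,\qquad R\,g_1^tg_2^t=g_2^tg_1^tR.
\end{equation}
Hence $\delta(X)=gXg^t$ makes $\At$ a comodule algebra, in which $x_{ij}$ has weight
$\ep_i+\ep_j$. Let $V$ be the vector comodule, with the coaction
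$e_i\mapsto\sum_jg_{ij}\ot e_j$. The operator $\Rc=PR$, where $P$ is the flip, is an
endomorphism of the comodule $V\ot V$ with the eigenvalues $q$ and $-\qin$. Define
$X^{(1)}=X$ and
\[
X^{(r)}=X^{(r-1)}R^t_{1r}\cdots R^t_{r-1,r}\,X_r.
\]
By \eqref{re}, \eqref{rtt} and the Yang--Baxter equation, $X^{(r)}$ commutes with
all $\Rc_{i,i+1}$ and
\begin{equation}\label{cov}
\delta(X^{(r)})=g_1\cdots g_r\,X^{(r)}g_1^t\cdots g_r^t.
\end{equation}
So $X^{(r)}$ is the matrix of a comodule map
$x^{(r)}:V^{\ot r}\ot V^{\ot r}\to\At$; we write $x=x^{(1)}$. The map $x^{(r)}$ is
the product of $x^{(r-1)}$ and $x$, composed with the braiding built from $\Rc$
which moves the $r$-th factor across the next $r-1$ factors. In these terms
\eqref{re} reads $x^{(2)}\Rc_{12}=x^{(2)}\Rc_{34}$.

For $k=1,\dots,N$ introduce the {\it principal minors\/}
\[
d_k=\frac{\omega_k^{\,t}\,X^{(N-k+1)}\,\omega_k}{\omega_k^{\,t}\,\omega_k},\qquad
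\omega_k=\sum_w(-q)^{-\ell(w)}e_{w(k)}\ot\dots\ot e_{w(N)},
\]
where $w$ runs over the permutations of $\{k,\dots,N\}$. In particular,
$d_N=x_{NN}$. We set $d=d_1\cdots d_N$.

Let $\pb$ be a decomposition of $\{1,\dots,N\}$ into consecutive blocks. Denote by
$\Ac_\pb$ the quotient of $\At$ in which $x_{ij}=0$ whenever the block of $i$
precedes that of $j$, and $d_k=1$ whenever $k$ is the first index of a block. Such
block triangular algebras were studied in the Poisson limit by Chekhov and
Mazzocco~\cite{cm}. We need two cases: the case of a single block, where we write
$\Ac$ for $\Ac_\pb$, and the case where all blocks have size two.

Let $G_\pb$ be the block diagonal product of special linear groups and let
$\Sigma_\pb$ be the group of diagonal sign matrices in $G_\pb$. For a single block
we write $\Sigma^+$ for $\Sigma_\pb$. Let $\Bc$ be the quotient of the quantized
function algebra of $G_\pb$ in which $g$ becomes an upper triangular matrix $b$.
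The group $\Sigma_\pb$ acts on $\Bc\ot\Uc$ by $b\mapsto b\vs$, $S\mapsto\vs S\vs$.

\begin{prop}\label{prop:gs}
The assignment $X\mapsto bSb^t$ defines an injective homomorphism
$\psi:\Ac_\pb\to(\Bc\ot\Uc)^{\Sigma_\pb}$, and
\begin{equation}\label{psid}
\psi(d_k)=(b_{kk}\cdots b_{NN})^2.
\end{equation}
The powers of any product of the $d_k$ form an Ore set, and every
$\Sigma_\pb$-invariant element of $\Bc\ot\Uc$ has the form $\psi(d)^{-m}\psi(a)$.
\end{prop}

\begin{proof}
Omit at first the determinant conditions on both $X$ and $b$, keeping the $b_{ii}$
invertible. Give $b_{ij}$ the degree $j$ and $\Uc$ the degree zero. The term of
lowest degree in $\psi(x_{ij})$ is $b_{ij}b_{jj}$ for $i\leqslant j$ and
$b_{ii}b_{jj}s_{ij}$ for $i>j$. The $b_{ii}$ commute with all $b_{kl}$ up to powers
of $q$. Hence the ordered monomials in these terms are linearly independent, by the
Poincar\'e--Birkhoff--Witt theorems for the two factors. So $\psi$ is injective.
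This also shows that the ordered monomials form a basis of $\At$.

With $r=N-k+1$ we have $\omega_k^tb_1\cdots b_r=b_{kk}\cdots b_{NN}\,\omega_k^t$,
and similarly for $b_1^t\cdots b_r^t\omega_k$. Every off-diagonal entry of a factor
of $S^{(r)}$ increases the sum of the tensor indices, while this sum is constant on
$\omega_k$. Therefore $\omega_k^tS^{(r)}\omega_k=\omega_k^t\omega_k$, and
\eqref{psid} follows from \eqref{cov}.

The map $\psi$ preserves weights, if $b_{ij}$ is given the weight $\ep_i$. The
squared determinants of the blocks of $b$ are central and have independent weights,
so $\psi$ remains injective when they are set equal to $1$. The target then becomes
a direct product of copies of $\Bc\ot\Uc$ which are permuted transitively by the
sign matrices. As the image of $\psi$ is invariant under these matrices, the
projection to one copy is still injective.

Conjugation by $\psi(d_k)$ is diagonalizable on $\Bc\ot\Uc$. Thus for a product $y$
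of the $d_k$ and any $a\in\Ac_\pb$ there is a relation
$\sum_{j=0}^l\alpha_jy^jay^{l-j}=0$ with $\alpha_0\alpha_l\ne0$. This gives the Ore
conditions, so the fractions $\psi(d)^{-m}\psi(a)$ form a subalgebra. It contains
all $b_{ii}^{\pm2}$ by \eqref{psid}. Let $D$ be the diagonal part of $b$ and write
\[
\psi(X)=(bD^{-1})\,(DSb^t).
\]
The first factor is upper unitriangular, and the second is lower triangular with
the diagonal entries $b_{ii}^2$. By Gauss elimination the entries of both factors
belong to our subalgebra. The entries of $D^{-1}b^t$ agree with those of $bD^{-1}$
up to powers of $q$, so the entries of $DSD$ belong to it as well. Finally, the
elements $b_{ij}b_{jj}^{-1}$, $b_{ii}^{\pm2}$ and $b_{ii}b_{jj}s_{ij}$ generate the
algebra of invariants.
\end{proof}

Since $\Bc\ot\Uc$ is a localized iterated Ore extension of $\Uc$, the algebra
$\Ac_\pb$ is a domain. Let $\delta_\Bc(X)=bXb^t$. We call $a$ a {\it highest vector\/}
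of weight $\nu$ if $\delta_\Bc(a)=b^\nu\ot a$, where $b^\nu=\prod b_{ii}^{\nu_i}$.
This is equivalent to
\begin{equation}\label{hw}
\psi(a)=b^\nu\ot\pi(a).
\end{equation}
With this convention, highest weights weakly increase along each block. By
\eqref{psid} the minors which were set equal to $1$ are highest vectors of trivial
weight. So they are invariants, and the quantum group $G_\pb$ coacts on $\Ac_\pb$.

As $X^{(N)}$ commutes with the $\Rc_{i,i+1}$, we have
$\omega_1^tX^{(N)}=d_1\omega_1^t$. The last factor of $X^{(N)}$ is $X_N$, so $X$ has
a left inverse over $\Ac$. It is a two-sided inverse because $\psi(X)$ is
invertible. In the same way, each diagonal block of $X$ is invertible over
$\Ac_\pb$.

The assignments $g_1\mapsto R_{12}$ and $g_1\mapsto R^t_{12}$ are representations of
the quantum matrices in the second copy of $\CC^N$. Their compositions with $\delta$
are homomorphisms $\rho$ and $\rho'$ from $\At$ to the lower triangular matrices over
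$\At$. If $a$ has weight $\nu$, then $\rho(a)_{kk}=\rho'(a)_{kk}=q^{\nu_k}a$. For
$k>l$ the operators $a\mapsto\rho(a)_{kl}$ and $a\mapsto\rho'(a)_{kl}$ have weights
$\ep_k-\ep_l$ and $\ep_l-\ep_k$. Up to the antipode they are the standard generators
of $\U_q(\gl_N)$, so each of them is a root vector of a subalgebra $\U_q(\sll_2)$.
Note that $\rho$ depends only on $\delta_\Bc$.

\begin{lem}\label{lem:mom}
For all $a\in\At$ we have
\begin{equation}\label{mom}
\rho(a)\,X=X\rho'(a).
\end{equation}
The same relation holds in $\Ac_\pb$ for each diagonal block of $X$, with $\rho$ and
$\rho'$ defined by the corresponding factor of $G_\pb$. The algebra $\At$ is
noetherian.
\end{lem}

\begin{proof}
Since $\rho(X_1)=RX_1R^t$ and $\rho'(X_1)=R^tX_1R$, relation \eqref{mom} for the
generators is just \eqref{re}. It is multiplicative in $a$. Its $ij$-th entry reads
\begin{equation}\label{moment}
\sum_{k\leqslant i}\rho(a)_{ik}\,x_{kj}=\sum_{k\geqslant j}x_{ik}\,\rho'(a)_{kj}.
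\end{equation}
If $i$ and $j$ lie in one block, then the terms with $k$ outside this block vanish
in $\Ac_\pb$. Passing to the special linear group multiplies both sides by the same
scalar when $a$ is a weight vector. Finally, by \eqref{moment} the element $x_{ij}$
is normal modulo the entries above it and to the right of it. So the generators of
the graded algebra $\At$ form a normal sequence, and it is noetherian by
\cite[Lemma~8.2]{atv}.
\end{proof}

Denote by $\Zr$ the subalgebra of invariants of $\Ac$. It is central by \eqref{mom}.
By \eqref{hw} the map $\pi$ is injective on $\Zr$, and we identify $\Zr$ with its
image in $\Uc$.

Now we recall the Casimir elements of \cite{mrs}. Let $X^\circ$ be the matrix of the
map $x\circ\Rc^{-1}$ and let $S^\circ=\pi(X^\circ)$. Then $qS^\circ$ is the upper
triangular matrix $\overline S$ of \cite{mr,mrs}. The Sklyanin determinant of
$S(u)=S+u^{-1}S^\circ$ is defined by
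\begin{equation}\label{sdet}
A^q_N\,S_1(u)\,R^t_{12}\cdots R^t_{1N}\,S_2(uq^{-2})\cdots R^t_{N-1,N}\,
S_N(uq^{-2N+2})=A^q_N\,\sdet S(u);
\end{equation}
see \cite[(3.3)]{mr}. Here $A_N^q$ is the $q$-antisymmetrizer, and each $R^t_{ij}$
now stands for a linear combination of the transposes of $R$ and $PR^{-1}P$ with
coefficients depending on $u$. By \cite[Theorem~4.7 and its corollaries]{mrs},
$\sdet S(u)$ is the product of a scalar rational function and a monic polynomial of
degree $N$ with central coefficients, and this polynomial annihilates the matrix
$-q^{2N-3}\,\overline S S^{-1}$. Rescaling its variable, we get a monic polynomial
$C(u)$ which annihilates $q^{N-1}S^\circ S^{-1}$.

\begin{lem}\label{lem:cas}
The coefficients of $C(u)$ are images of invariants of degree $N$ in $\At$.
Moreover, the matrix $Y=q^{N-1}X^\circ X^{-1}$ over $\Ac$ satisfies $C(Y)=0$.
\end{lem}

\begin{proof}
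Replace $S(u)$ by $X+u^{-1}X^\circ$ on the left hand side of \eqref{sdet}, and apply
$\psi$ without the determinant conditions. We have $\psi(X^\circ)=bS^\circ b^t$, and
the first relation in \eqref{rtt} holds for the present $R^t_{ij}$ too. So the
factors $b_i$ can be moved to the left and the factors $b_i^t$ to the right. The
result is $A^q_N(b_{11}\cdots b_{NN})^2\,\sdet S(u)$. By \eqref{hw} this proves the
first claim. The second follows from $\psi(Y)=b\,\pi(Y)\,b^{-1}$.
\end{proof}

\section{Stable ideals}\label{sec:st}

An ideal of $\Ac_\pb$ is {\it stable\/} if it is a subcomodule. A proper stable
ideal $J$ is a {\it stable prime\/} if it contains no product of two strictly larger
stable ideals. We define $\Sigma_\pb$-primes of $\Uc$ in the same way. As for any
finite group, they are the intersections of the $\Sigma_\pb$-orbits of prime ideals,
and we identify them with these orbits.

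\begin{lem}\label{lem:reg}
{\rm(i)} An ideal of $\Ac_\pb$ which is stable under $\delta_\Bc$ is stable.

{\rm(ii)} Let $J$ be a stable prime and let $y$ be a weight vector whose powers form
an Ore set. Then either $y$ is nilpotent modulo $J$, or left multiplication by $y$
is injective on $\Ac_\pb/J$.
\end{lem}

\begin{proof}
(i) If $a$ is in the ideal, then so are the entries of $\rho(a)$ for each block.
Since the diagonal blocks of $X$ are invertible, so are the entries of $\rho'(a)$ by
\eqref{mom}.

(ii) The elements $a$ with $y^ma\in J$ for some $m$ form an ideal $T$, spanned by
weight vectors. A Chevalley generator $E$ acts as a skew derivation. Hence $E(y^l)$
is a combination of the elements $y^jE(y)y^{l-1-j}$, and by the Ore condition it
lies in $\Ac_\pb\,y^m$ for large $l$. Applying $E$ to $y^la$ we find that $T$ is
stable. As $T$ is a finitely generated right ideal, $y^mT\subset J$ for some $m$.
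The left annihilator of $T/J$ is a stable ideal, so either $T=J$ or $y^m\in J$.
\end{proof}

For an ideal $I$ of $\Uc$ set $I^\sharp=\psi^{-1}(\Bc\ot I)$. This ideal is stable by
Lemma~\ref{lem:reg}(i), and $\pi(I^\sharp)\subset I$. By \eqref{hw}, a highest vector
$a$ lies in $I^\sharp$ if and only if $\pi(a)\in I$.

\begin{thm}\label{thm:transfer}
The maps $J\mapsto\pi(J)$ and $I\mapsto I^\sharp$ are mutually inverse isomorphisms
between the ordered set of those stable primes of $\Ac_\pb$ which contain no power
of $d$ and the ordered set of $\Sigma_\pb$-primes of $\Uc$.
\end{thm}

\begin{proof}
Let $I$ be a $\Sigma_\pb$-stable ideal and let $u\in I$ be an eigenvector of
$\Sigma_\pb$. For a suitable $\nu$ the element $b^\nu\ot u$ is invariant, so it
equals $\psi(d)^{-m}\psi(a)$ by Proposition~\ref{prop:gs}. Then $a\in I^\sharp$, and
setting $b=1$ we get $\pi(a)=u$. Thus $\pi(I^\sharp)=I$.

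Now let $J$ be a stable ideal. Then $\pi(J)$ is $\Sigma_\pb$-stable and
$J\subset\pi(J)^\sharp$. The left ideal $(\Bc\ot\Uc)\psi(J)$ is a Hopf submodule of
the Hopf module $\Bc\ot\Uc$ over $\Bc$. Hence it has the form $\Bc\ot I'$, and setting
$b=1$ shows that $I'=\pi(J)$. So for $a\in\pi(J)^\sharp$ the element $\psi(a)$ lies
in this left ideal. Averaging over $\Sigma_\pb$ and using Proposition~\ref{prop:gs},
we conclude that $d^ma\in J$ for some $m$. If $J$ is a stable prime containing no
power of $d$, then $\pi(J)^\sharp=J$ by Lemma~\ref{lem:reg}(ii).

Finally, $\pi(J_1J_2)=\pi(J_1)\pi(J_2)$ and
$I_1^\sharp I_2^\sharp\subset(I_1I_2)^\sharp$, so both maps preserve primeness. As
$\pi(d)=1$, no power of $d$ lies in $I^\sharp$ if $I$ is proper.
\end{proof}

We have to decide when a stable ideal contains a power of $d$. The classical model
is the fact that a nondegenerate bilinear form has a triangular matrix in some basis
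unless it is alternating.

\begin{lem}\label{lem:corner}
Let $\Xi$ be a diagonal block of $X$ over $\Ac_\pb$, or the inverse of such a block.
Its upper right entry is a normal element which is not nilpotent modulo any proper
stable ideal.
\end{lem}

\begin{proof}
Let $\Xi=[\xi_{ij}]$ have size $r$. The inverse of a block satisfies \eqref{mom} with
$\rho$ and $\rho'$ interchanged. So in both cases $\xi_{1r}$ is normal, and $\xi_{ir}$
is normal modulo $\xi_{1r},\dots,\xi_{i-1,r}$. For a block of $X$ we have
$\delta_\Bc(\xi_{1r})=\sum_ib_{1i}b_{rr}\ot\xi_{ir}$. For its inverse a formula of
the same shape holds with the lower triangular quotient in place of $\Bc$. Suppose
that $\xi_{1r}^m$ lies in a stable ideal $J$. Applying this coaction and taking
weight components in the second factor, we get $\xi_{ir}^m\in J$ for all $i$. A
nilpotent normal element of a prime ring is zero, so the last column of $\Xi$ lies
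in every prime ideal containing $J$. Since $\Xi$ is invertible, $J=\Ac_\pb$.
\end{proof}

\begin{lem}\label{lem:bound}
Let $J$ be a stable prime of $\Ac$ and let $\nu$ be the highest weight of a simple
subcomodule of $\Ac/J$. If $x_{NN}^m\in J$, then $\nu_N-\nu_{N-1}\leqslant2m-2$. If
$d_2^m\in J$, then $\nu_2-\nu_1\leqslant2m-2$.
\end{lem}

\begin{proof}
Suppose that $x_{NN}^m\in J$. Then $x_{11}^m\in J$, because both elements lie in one
copy of $S^{2m}V$. In the given subcomodule consider the span $W'$ of the weight
spaces whose weights $\mu$ have the largest possible value of $\mu_1+\mu_N$. For
$a\in W'$ we have $\rho'(a)_{k1}=0$ if $1<k<N$, and the operator
$F(a)=\rho'(a)_{N1}$ preserves $W'$. So for $a\in W'$ of weight $\mu$ relation
\eqref{moment} with $i=j=1$ becomes
\[
x_{1N}\,F(a)=q^{\mu_1}(a\,x_{11}-x_{11}\,a).
\]
As $x_{1N}$ commutes with $x_{11}$ up to a power of $q$, it follows by induction that
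$x_{1N}^{\,j}F^j(a)$ is a combination of the elements $x_{11}^{\,i}a\,x_{11}^{\,j-i}$.
They all vanish for $j\geqslant2m-1$, and then $F^j(a)=0$ by
Lemmas~\ref{lem:reg}(ii) and \ref{lem:corner}. Take for $a$ an extremal vector with
$\mu_N=\nu_N$ and $\mu_1=\nu_{N-1}$. It is a highest vector for the subalgebra
$\U_q(\sll_2)$ containing $F$, so $F^j(a)\ne0$ for $j=\nu_N-\nu_{N-1}$. This proves
the first claim.

The second claim is proved in the same way from $\rho'(a)X^{-1}=X^{-1}\rho(a)$. Here
$(X^{-1})_{11}=d_2$, as both sides are sent to $b_{11}^{-2}$ by $\psi$. One takes the
weights with the smallest value of $\mu_1+\mu_N$, the operator $F(a)=\rho(a)_{N1}$,
and an extremal vector with $\mu_N=\nu_1$ and $\mu_1=\nu_2$.
\end{proof}

\begin{thm}\label{thm:minors}
If a stable ideal $J$ of $\Ac$ contains a power of $d$, then it contains a power of
$x_{NN}$.
\end{thm}

\begin{proof}
We use induction on $N$; for $N=2$ we have $d=x_{22}$. Suppose that $J$ contains no
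power of $x_{NN}$. We may enlarge $J$ to a stable ideal which is maximal with this
property, and then it is a stable prime.

The element $x_{NN}^m$ generates a copy of $S^rV$ in $\Ac/J$, where $r=2m$. So there
is a nonzero column $\mathbf a\in(\CC^N)^{\ot r}\ot\Ac/J$ with
$\delta(\mathbf a)=g_1\cdots g_r\mathbf a$ and $\Rc_{i,i+1}\mathbf a=q\,\mathbf a$ for
all $i$. The matrix $X^{(r)}$ is invertible. The column
$\mathbf a'=(X^{(r)})^{-1}\mathbf a$ also satisfies
$\Rc_{i,i+1}\mathbf a'=q\,\mathbf a'$, and by \eqref{cov} it is transformed by the
matrix $(g_1^t\cdots g_r^t)^{-1}$. Hence its entries span a copy of $S^rV^*$. Since
$m$ is arbitrary, Lemma~\ref{lem:bound} shows that $d_2$ is not nilpotent modulo $J$.
By Lemma~\ref{lem:reg}(ii), multiplication by $d_2$ is injective on $\Ac/J$.

The $x_{ij}$ with $i,j\geqslant2$ satisfy \eqref{re} for the size $N-1$, and the
determinant of this submatrix is $d_2$. The preimage of $J$ in the corresponding
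algebra $\At$ is a graded stable ideal. Let $J'$ be its image in the quotient by
$d_2=1$. A homogeneous element $a$ has its image in $J'$ exactly when $d_2^ka\in J$
for some $k$, that is, when $a\in J$. So $J'$ contains no power of $x_{NN}$. By the
induction hypothesis $d_3\cdots d_N$ is not nilpotent modulo $J'$, hence not modulo
$J$. Therefore $d$ is not nilpotent modulo $J$.
\end{proof}

\section{Central reductions}\label{sec:red}

Here we describe the quotients of $\Ac$ by the maximal ideals of $\Zr$. Choose
$\hbar$ with $q=e^{-\pi\ii\hbar}$ and set $q^z=e^{-\pi\ii\hbar z}$. As $\hbar$ is not
rational, we can fix a $\QQ$-subspace $\La$ of $\CC$ which contains $\QQ$ and is
complementary to $\hbar^{-1}\QQ$. Every nonzero complex number is then uniquely
written as $\zeta q^{2\la}$ with a root of unity $\zeta$ and $\la\in\La$.

Take roots of unity $\zeta_1,\dots,\zeta_n$ with nonnegative imaginary parts, and
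numbers $\la_1,\dots,\la_n\in\La$. Choose a basis $v_{\pm1},\dots,v_{\pm n}$ of
$\CC^N$, completed by $v_0$ if $N$ is odd. Let $\beta$ be the bilinear form whose
nonzero values on the basis are
\[
\beta(v_i,v_{-i})=1,\qquad\beta(v_{-i},v_i)=\zeta_i,\qquad\beta(v_0,v_0)=1.
\]
Then $\beta(w,v)=\beta(\tau v,w)$, where $\tau v_{\pm i}=\zeta_i^{\pm1}v_{\pm i}$ and
$\tau v_0=v_0$. The stabilizer $L$ of $\beta$ in $\SL_N$ is connected, and its Lie
algebra is
\begin{equation}\label{lie}
\lf=\oa_{N_1}\oplus\spa_{N_{-1}}\oplus\bigoplus_{{\rm Im}\,\zeta>0}\gl_{N_\zeta},
\end{equation}
where $N_\zeta$ is the multiplicity of $\zeta$ as an eigenvalue of $\tau$. It is the
fixed point algebra of the automorphism $\si$ of $\sll_N$ defined by
$\beta(\si(\xi)v,w)=-\beta(v,\xi w)$. This automorphism has a finite order $m$. The
diagonal matrices in $L$ form a maximal torus $H$, which acts on the $v_{\pm i}$ with
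weights $\pm\eta_i$. All Casimir elements below refer to the trace form, for which
$(\eta_i,\eta_j)=\delta_{ij}/2$. Let $\mf_\la$ be the maximal ideal of the center
$\Zr(\lf)$ of $\U(\lf)$ with the Harish-Chandra parameter $\la=\sum\la_i\eta_i$, in
the normalization where the Weyl group acts linearly.

Fix $k\geqslant1$ and set $M=\U(\lf)/\mf_\la^k\U(\lf)$. For a finite-dimensional
$\sll_N$-module $W$ we regard $M\ot W$ as a bimodule, with $\lf$ acting diagonally on
the left and $M$ acting on the right. Let $\Mc$ be the category of these bimodules.
We have $\Hom_\Mc(M\ot W,M)=\Hom_L(W,M)$. We use two theorems of
Kostant~\cite{k1,k2}. First, $\Hom_L(W,\U(\lf))$ is a free $\Zr(\lf)$-module of rank
$\dim W^H$; so the morphism spaces of $\Mc$ are finite-dimensional. Second, the
generalized infinitesimal characters of the left module $M\ot W$ have the form
$\la+\nu$, where $\nu$ is a weight of $W$. For $M'$ in $\Mc$, let $\Omega$ denote the
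difference between the actions of the Casimir element of $\lf$ on $M'\ot W$ and on
$M'$. By the second theorem its eigenvalues lie in $\La$.

Let $t$ be the Casimir tensor of $\sll_N$. The {\it Drinfeld category\/} $\Cc$
consists of the finite-dimensional $\sll_N$-modules, with the braiding
$c=Pe^{\pi\ii\hbar t}$ and the Knizhnik--Zamolodchikov associator. For
$\hbar\notin\QQ$ it is equivalent, as a monoidal category, to the category of
finite-dimensional comodules over the quantum group $\SL_N$, by an equivalence which
preserves highest weights; see Kazhdan and Lusztig~\cite{kl} and also \cite{nt}. We
identify the two categories. Comparing eigenvalues on $V\ot V$ gives
$\Rc=q^{1/N}c^{-1}$.

Write $W^\si$ for the module $W$ with the action twisted by $\si$. On $M'\ot W\ot W'$
consider the cyclotomic Knizhnik--Zamolodchikov equation
\begin{equation}\label{kz}
\frac{dG}{dw}=\hbar\Big(\frac{m\,\Omega\ot1}{2w}
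+\sum_{j=0}^{m-1}\frac{1\ot(\si^j\ot1)(t)}{w-e^{2\pi\ii j/m}}\Big)G.
\end{equation}
The eigenvalues of its residues lie in $\hbar\La$. This is also true at infinity,
where the residue is $-m\hbar/2$ times the difference of the Casimir elements of
$\lf$ on $M'\ot W\ot W'$ and on $M'\ot W'$. Since $\hbar\La\cap\QQ=0$, there are
unique solutions on $(0,1)$ with the asymptotics $G_0\sim w^{m\hbar\Omega/2}$ at $0$
and $G_1\sim(1-w)^{\hbar t}$ at $1$. Set $\Psi=G_1^{-1}G_0$ and
\[
K_{M',W}=q^{-\Omega}:M'\ot W\to M'\ot W^\si.
\]
The rotation $w\mapsto e^{2\pi\ii/m}w$ turns \eqref{kz} into the equation for
$W^\si$ and $W'$, and the normalized solutions at $0$ differ by the factor
$K_{M',W}$.

By a theorem of Enriquez~\cite{e}, see also \cite{br}, $\Psi$ satisfies the mixed
pentagon and octagon identities. This means that $\Mc$ is a right module category
over $\Cc$ with the associator $\Psi$, and that
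\begin{equation}\label{oct}
K_{M'\odot W,\,W'}=c\circ(K_{M',W'}\odot1)\circ c.
\end{equation}
Here and below we denote the action by $\odot$ and omit the associators. The theorem
is stated in \cite{e} for a formal parameter $\hbar$. In our situation each identity
takes place in a finite-dimensional algebra, and both sides are holomorphic in
$\hbar$ off a discrete set of resonant values. This set contains neither $0$ nor the
chosen value, so the identities persist. The morphisms $K$ are natural in both
arguments, and the definition of $\Omega$ gives
\begin{equation}\label{mult}
K_{M',\,W\ot W'}=K_{M'\odot W^\si,\,W'}\circ(K_{M',W}\odot1).
\end{equation}

For a comodule $\Ec$ we write $\Ec(W)=\Hom(W,\Ec)$. Define a comodule algebra $\Ec$
by
\[
\Ec(W)=\Hom_\Mc(M\odot W,M)=\Hom_L(W,M),\qquad f*f'=f'\circ(f\odot1).
\]
For an ideal $I$ of $M$, define $\Ec_I\subset\Ec$ by $\Ec_I(W)=\Hom_L(W,I)$.

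\begin{lem}\label{lem:ideals}
The map $I\mapsto\Ec_I$ is an isomorphism from the ordered set of ideals of $M$ onto
that of stable ideals of $\Ec$, and $\Ec_I\,\Ec_{I'}=\Ec_{I'I}$.
\end{lem}

\begin{proof}
The image of $f*f'$ is the product ${\rm Im}\,f'\cdot{\rm Im}\,f$, so $\Ec_I$ is an
ideal. Every finite-dimensional $L$-module is a summand of some $W$, so $I$ is the
sum of the images of the elements of the spaces $\Ec_I(W)$. Conversely, let $J$ be a
stable ideal. By duality in $\Cc$, any morphism $M\odot W\to M\odot W'$ has the form
\begin{equation}\label{mate}
(f\odot1)\circ(1\odot\phi),\qquad f\in\Ec(W''),\quad\phi\in\Hom_\Cc(W,W''\ot W').
\end{equation}
Hence the family of spaces $J(W)$ is closed under composition on the right with
arbitrary morphisms of $\Mc$. Let $I$ be the sum of the images of its elements. As
the functor $\Hom_L(W,-)$ is exact, any morphism $M\odot W\to I$ factors through a
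finite sum of these elements. Thus $J=\Ec_I$. The formula for products now follows
from the first sentence of the proof.
\end{proof}

The completion of $\Zr(\lf)$ at $\mf_\la$ embeds into the ring of power series in
$\la'-\la$ by the Harish-Chandra homomorphism, where $\la'$ is a variable weight.

\begin{prop}\label{prop:kappa}
There are surjective homomorphisms of comodule algebras $\kappa:\Ac\to\Ec$,
compatible for different $k$. In the limit over $k$, the image of $C(u)$ is the
polynomial \eqref{roots} with $y_i=\zeta_i\,q^{2\la'_i}$.
\end{prop}

\begin{proof}
The form $\beta$ is a morphism $V^\si\ot V\to\CC$ in $\Cc$. Set
$\kappa(x)=\beta\circ(K_{M,V}\odot1)$. More generally, suppose that
$f=p\circ(K_{M,W}\odot1)$ and $f'=p'\circ(K_{M,W_1}\odot1)$ for some pairings
$p:W^\si\ot W'\to\CC$ and $p':W_1^\si\ot W'_1\to\CC$. Naturality of $K$ together with
\eqref{oct} and \eqref{mult} gives
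\[
(f*f')\circ c_{23}^{-1}=(p\ot p')\circ c_{23}\circ(K_{M,W\ot W_1}\odot1).
\]
It follows that $\kappa(x^{(r)})=p_r\circ(K_{M,V^{\ot r}}\odot1)$ with nondegenerate
pairings $p_r$. The pairing $p_2$ is proportional to $(\beta\ot\beta)c_{23}$. By
naturality of the braiding, $p_2c_{12}$ and $p_2c_{34}$ are both equal to the same
nested pairing. As $K$ commutes with $c_{12}$, relation \eqref{re} holds.
Furthermore, $K$ is the identity on the trivial submodule of $V^{\ot N}$, so
$\kappa(d_1)$ is a nonzero scalar. Rescaling $\kappa(x)$ we make it equal to $1$.
This defines $\kappa$. Its surjectivity is proved in the Appendix.

The transposed form $\beta'=\beta\circ(\tau\ot1)$ is a morphism
$V^{\si^{-1}}\ot V\to\CC$. By naturality it is not changed by composition with $K$
for this tensor product. So \eqref{oct} and \eqref{mult} give
$\beta'cK_1cK_1=\beta'$, where $K_1=K\odot1$. Since $t$ acts by $1/N-N$ on the
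trivial summand of $V^*\ot V$, we have $\beta'c=q^{N-1/N}\beta$. Hence
\[
\kappa(x\circ\Rc^{-1})=q^{-1/N}\kappa(x)\circ c
=q^{-N}\kappa(x)\circ(\tau q^{2\Omega}\odot1).
\]
The matrix $Y$ is a comodule map $V\to\Ac\ot V$, so $\kappa$ takes it to an
endomorphism of $M\odot V$. By the last relation this endomorphism is
$\qin\tau q^{2\Omega}$.

Let it act on the tensor product of $V$ and the Verma module with the formal
parameter $\la'$. This product is filtered by Verma modules with the parameters
$\la'\pm\eta_i$, and $\la'$ if $N$ is odd. On them $\Omega$ takes the values
$\pm\la'_i+1/2$ and $0$, so our endomorphism takes the values $y_i^{\pm1}$ and
$\qin$. These are $N$ distinct power series. They are roots of $\kappa(C(u))$ by
Lemma~\ref{lem:cas}.
\end{proof}

For even $N$ the image of $\omega_1$ under the $n$-fold product of the map $x$ is the
invariant
\[
\Pf=\sum_w(-q)^{-\ell(w)}x_{w(1)w(2)}\cdots x_{w(N-1)w(N)};
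\]
cf.\ \cite{gi} and \cite{bct}.

\begin{lem}\label{lem:z}
The algebra $\Zr$ is a polynomial algebra in $n$ variables. It is generated by the
coefficients of $C(u)$ and, for even $N$, by $\Pf$. Any character of $\Zr$ takes
$C(u)$ to a polynomial of the form \eqref{roots}, and it is determined by this
polynomial up to the sign of $\Pf$. The $\Zr$-module $\Ac(W)$ has rank at most
$\dim W^H$.
\end{lem}

\begin{proof}
By the proof of Proposition~\ref{prop:gs}, $\At$ has the same graded character as the
algebra of polynomial functions on bilinear forms. By the Cauchy formula the latter
is $\bigoplus_\mu V_\mu\ot V_\mu$, summed over the partitions with at most $N$ parts.
A summand contains an invariant, which is then unique up to a factor, exactly when
$V_\mu$ is self-dual over $\sll_N$. So the algebra $\Zt$ of invariants of $\At$ has
the Hilbert series
\[
\frac{1}{(1-z^N)^{n+1}}\quad\text{for odd }N,\qquad
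\frac{1+z^n}{(1-z^N)^{n+1}}\quad\text{for even }N.
\]
Its component of degree $N$ has dimension $n+1$. By Lemma~\ref{lem:cas} and
Proposition~\ref{prop:kappa}, the image of this component under $\kappa$ contains $1$
and the elementary symmetric functions of the $y_i+y_i^{-1}$. Hence $\kappa$ is
injective on it, and $C(u)$ has the form \eqref{roots}. Moreover, this component has
a basis $d_1,f_1,\dots,f_n$ of algebraically independent elements whose images in
$\Zr$ are combinations of the coefficients of $C(u)$. For odd $N$ they generate
$\Zt$, by the Hilbert series. For even $N$ there is also a nonzero invariant of
degree $n$. It is the image of an invariant of $V^{\ot N}$, so it is proportional to
$\Pf$, and
$\Zt=\CC[d_1,f_1,\dots,f_n]\oplus\Pf\cdot\CC[d_1,f_1,\dots,f_n]$. The element $\Pf^2$
is a linear form in $d_1,f_1,\dots,f_n$. It is not a multiple of $d_1$ because $\Ac$
is a domain. The claims about $\Zr=\Zt/(d_1-1)$ follow.

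A generic bilinear form is fixed by a conjugate of $H$. So the classical module of
covariants of type $W$ has rank at most $\dim W^H$ over the invariants. This rank is
the limit as $z\to1$ of the ratio of the two Hilbert series, and these series are the
same for $\At$. Therefore any $1+\dim W^H$ homogeneous elements of $\At(W)$ satisfy a
nontrivial homogeneous relation over $\Zt$. It remains nontrivial modulo $d_1-1$.
\end{proof}

Given a character $\chi$ of $\Zr$, write $\chi(C(u))$ in the form \eqref{roots}. Put
$y_i=\zeta_i\,q^{2\la_i}$ with $\la_i\in\La$, replacing $y_i$ by its inverse if
necessary so that ${\rm Im}\,\zeta_i\geqslant0$. We say that the resulting pair
$(\lf,\la)$ is {\it attached\/} to $\chi$.

\begin{prop}\label{prop:red}
Let $(\lf,\la)$ be attached to $\chi$ and let $k=1$. Then the comodule algebra
$\Ac/(\ker\chi)\Ac$ is isomorphic to $\Ec$.
\end{prop}

\begin{proof}
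For $k=1$ the restriction of $\kappa$ to $\Zr$ is a character which agrees with
$\chi$ on $C(u)$. For even $N$, the automorphism $X\mapsto e^{2\pi\ii/N}X$ of $\Ac$
fixes $C(u)$ and changes the sign of $\Pf$. So by Lemma~\ref{lem:z} we may assume that
this character is $\chi$. Let $\Zr_\chi$ be the local ring of $\Zr$ at $\chi$. The
maps $\Zr\to\Zr(\lf)/\mf_\la^k$ are surjective for all $k$. The completions of
$\Zr_\chi$ and of $\Zr(\lf)$ are both power series rings in $n$ variables, so
$\kappa$ identifies them.

Let $r=\dim W^H$. Choose $a_1,\dots,a_r\in\Ac(W)$ whose images for $k=1$ form a basis
of $\Ec(W)$. By Kostant's theorem, their images in the limit over $k$ form a basis
over the completed center. By Lemma~\ref{lem:z}, any $a\in\Ac(W)$ therefore satisfies
a relation $za=\sum z_ia_i$ over $\Zr$ with $z\ne0$. Applying $\kappa$ we see that $z$
divides each $z_i$ in the completion, and hence in $\Zr_\chi$. As $\Ac$ is a domain,
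$a\in\sum\Zr_\chi a_i$. Thus $\Ac(W)/(\ker\chi)\Ac(W)$ has dimension at most $r$, and
its surjection onto $\Ec(W)$ is bijective.
\end{proof}

\section{Primitive ideals of $\U'_q(\oa_N)$}\label{sec:orth}

In this section $N\geqslant3$. We first determine how the sign changes act on prime
ideals.

\begin{lem}\label{lem:alg}
If one of the generators $s_i$ is algebraic modulo an ideal $I$ of $\Uc$, then $I$
has finite codimension.
\end{lem}

\begin{proof}
For $i<j$ set $\omega_{ij}=e_j\ot e_i-q\,e_i\ot e_j$ and
\[
p_{ij}=x(\omega_{ij}),\qquad p'_{ij}=(1+q^2)^{-1}x^{(2)}(\omega_{ij}\ot\omega_{ij}).
\]
Then $\pi(p_{ij})=s_{ji}$, and $\pi(p'_{ij})=1$ as in the proof of \eqref{psid}.
Suppose that $s_{N-1}$ is algebraic modulo $I$. Then $I$ contains a nonzero even
polynomial $\sum_{l=0}^r\alpha_l\,s_{N-1}^{2l}$. The elements
$a_{ij}=\sum_l\alpha_l\,p_{ij}^{2l}(p'_{ij})^{r-l}$ of $\Ac$ are the images of the
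vectors $\omega_{ij}^{\ot2r}$ under a single comodule map. These vectors are extremal
in one simple comodule, whose highest vector is $\omega_{N-1,N}^{\ot2r}$. Since
$\pi(a_{N-1,N})\in I$, we have $a_{N-1,N}\in I^\sharp$, and so all $a_{ij}$ lie in
$I^\sharp$. Hence all $s_{ji}$ are algebraic modulo $I$. As the ordered monomials
span $\Uc$, the codimension of $I$ is finite.

Now let $s_i$ be algebraic modulo $I$. The above argument for the subalgebra
generated by $s_1,\dots,s_i$ shows that $s_1$ is algebraic. It remains to apply the
automorphism $s_j\mapsto s_{N-j}$.
\end{proof}

Set $\varphi(z)=q^{-1/2}(z+z^{-1})$. By the theorem of Iorgov and Klimyk~\cite{ik},
a finite-dimensional irreducible representation of $\Uc$ is of one of two types. In
a representation of {\it classical type\/} every eigenvalue of each $s_i$ is
$\varphi(z)$ with $z^2\in-q^{\ZZ}$. The representations of {\it nonclassical type\/}
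come in families of $2^{N-1}$, and the sign changes permute each family
transitively.

\begin{prop}\label{prop:signs}
The group $\Sigma^+$ fixes every prime ideal of $\Uc$ except for the annihilators of
the representations of nonclassical type.
\end{prop}

\begin{proof}
The group $\Sigma^+$ is generated by the matrices $\vs_i$ which have $-1$ in the
positions $i$ and $i+1$. The automorphism $\vs_i$ negates $s_{i\pm1}$ and fixes the
other $s_j$. Regard $\Uc$ as a $\CC[s_i]$-bimodule, so that each element has a
support in $\CC^2$. Let $\Gamma_l$ be the curve of points
$(\varphi(z),\varphi(q^lz))$. By \eqref{serre}, the elements $s_{i\pm1}$ are
supported on $\Gamma_1$, and the other $s_j$ on $\Gamma_0$. The support of a product
lies in the composition of the supports, viewed as correspondences. Hence an element
which is even or odd under $\vs_i$ is supported on finitely many curves $\Gamma_l$
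with $l$ even or odd, respectively. Two curves of different parity meet only in
finitely many points, and at these points $z^2\in q^{2\ZZ+1}$.

Let $P$ be a prime ideal which is not fixed by $\vs_i$. It contains an element whose
even and odd parts are not in $P$. Their images in $\Uc/P$ differ by a sign, so they
are supported at such intersection points. The elements of $\Uc/P$ with finite
support form an ideal. It is nonzero and finitely generated as a right ideal, so it
is annihilated on the left by a nonzero polynomial in $s_i$. This polynomial lies in
$P$ because $P$ is prime. By Lemma~\ref{lem:alg}, $P$ is the annihilator of a
finite-dimensional irreducible representation. In it $s_i$ has an eigenvalue
$\varphi(z)$ with $z^2\in q^{2\ZZ+1}$. Since $q$ is not a root of unity, the
representation is not of classical type.
\end{proof}

Recall that the prime ideals of $\U(\lf)$ containing $\mf_\la$ are primitive and
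finite in number, and that $\mf_\la\U(\lf)$ is one of them; see \cite{d} and
\cite{ja}. At most one of them has finite codimension. We call this ideal
{\it exceptional\/} if $\lf=\spa_N$. Denote by $\Prim^\circ_\la\,\U(\lf)$ the set of
all primitive ideals containing $\mf_\la$ which are not exceptional.

The algebra $\Uc$ is noetherian of countable dimension over $\CC$. Hence $\Zr$ acts by
a character in any irreducible representation, and every prime ideal is an
intersection of primitive ideals; see \cite[Section~9.1]{mcr}. We write
$\Prim_\chi\,\Uc$ for the set of primitive ideals containing $\ker\chi$.

\begin{thm}\label{thm:main}
Let $\chi$ be any character of $\Zr$ and let $(\lf,\la)$ be attached to $\chi$. There
is an isomorphism of ordered sets
\[
\big(\Prim_\chi\,\U'_q(\oa_N)\big)\big/\Sigma^+\;\cong\;\Prim^\circ_\la\,\U(\lf).
\]
Each orbit on the left consists of a single ideal, except for the orbits of the
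annihilators of the representations of nonclassical type. These have $2^{N-1}$
elements for odd $N$ and $2^{N-2}$ elements for even $N$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:red} and Lemma~\ref{lem:ideals}, the stable primes $J$ of
$\Ac$ containing $\ker\chi$ form the same ordered set as the primitive ideals $Q$ of
$\U(\lf)$ containing $\mf_\la$. Under this correspondence,
\begin{equation}\label{types}
\Hom(W,\Ac/J)\cong\Hom_L(W,\U(\lf)/Q).
\end{equation}
We claim that $J$ contains a power of $d$ if and only if $Q$ is exceptional.

Take $W=S^{2r}V$. If $\lf\ne\spa_N$, then $\beta$ is not alternating, and the
polynomial $\beta(v,v)^r$ gives a nonzero element of \eqref{types} for every $r$. If
$\lf=\spa_N$, then $W$ is the simple $L$-module generated by the $r$-th power of a
highest root vector of $\lf$. If this power lies in $Q$, then the associated variety
of $Q$ is zero and $Q$ has finite codimension. So whenever $Q$ is not exceptional,
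$S^{2r}V$ occurs in $\Ac/J$ for all $r$. By Lemma~\ref{lem:bound} and
Theorem~\ref{thm:minors}, $J$ then contains no power of $d$. If $Q$ is exceptional,
then \eqref{types} vanishes for large $r$, so that $x_{NN}^r$ and $d^r$ lie in $J$.
This proves the claim.

Theorem~\ref{thm:transfer} now identifies $\Prim^\circ_\la\,\U(\lf)$ with the ordered
set of $\Sigma^+$-orbits of the prime ideals of $\Uc$ containing $\ker\chi$. These
prime ideals are thus finite in number. Each of them is an intersection of primitive
ideals, and so it is primitive. The statement about the orbits follows from
Proposition~\ref{prop:signs}, since $-1$ is the only nontrivial sign matrix which
acts trivially.
\end{proof}

The nonclassical orbits can occur only in a few places.

\begin{cor}\label{cor:fin}
Suppose that $Q\in\Prim^\circ_\la\,\U(\lf)$ corresponds to ideals of finite
codimension in $\Uc$. Then either $Q$ has finite codimension and $\lf$ is $\oa_N$ or
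$\spa_{N-1}$, or $\lf=\spa_N$ and the associated variety of $Q$ is the closure of the
minimal nilpotent orbit.
\end{cor}

\begin{proof}
The highest vectors of a given weight in $\Ac/J$ embed into $\Uc/\pi(J)$. So the
dimensions of the spaces \eqref{types} are bounded for simple $W$. Let $\Oc$ be an
irreducible component of the associated variety of $Q$. Then the functions on
$\SL_N\times_L\Oc$ have bounded multiplicities, and so a Borel subgroup has a dense
orbit in this variety. Hence $\dim\lf-\dim\Oc\geqslant N(N-1)/2$. By \eqref{lie},
this leaves only the listed cases and the exceptional ideal.
\end{proof}

\begin{cor}\label{cor:simple}
The ideal of $\Uc$ generated by $\ker\chi$ is primitive. The quotient by this ideal
is simple if and only if there is no integer $l\ne0$ for which one of the following
relations holds:
\[
y_iy_j^{\pm1}=q^{2l}\quad(i\ne j),\qquad y_i=-q^{2l},\qquad
y_i=q^{l}\quad(N\ \text{odd}).
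\]
\end{cor}

\begin{proof}
This ideal corresponds to $Q=\mf_\la\U(\lf)$. It has infinite codimension by
Corollary~\ref{cor:fin}, so its orbit is a single primitive ideal. The ideal $Q$ is
maximal if and only if no coroot of $\lf$ takes a nonzero integer value on $\la$; see
\cite{ja}. By \eqref{lie} this is the stated condition. Finally, if there is an
exceptional ideal, then $\lf$ has rank at least two and $\la$ is regular integral, so
there are further primitive ideals between it and $Q$.
\end{proof}

\begin{example}\label{ex:small}
For $N=3$ the quotient in Corollary~\ref{cor:simple} fails to be simple exactly when
$y_1=q^l$ or $y_1=-q^{2l}$ with $l\ne0$. In these cases $\lf$ is $\oa_3$ or $\spa_2$,
as suggested in the Introduction. The one-dimensional representations $s_{ij}\mapsto0$
and $s_{ij}\mapsto1+\qin$, where $i>j$, have $y_1=q$ and $y_1=-q^2$, respectively.

For $N=4$ and $(y_1,y_2)=(-q^4,-q^2)$ we get $\lf=\spa_4$ with the infinitesimal
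character of the trivial representation. The set $\Prim^\circ_\la\,\U(\lf)$ consists
of the minimal ideal and two incomparable ideals attached to the subregular orbit.
So $\U'_q(\oa_4)$ has two maximal ideals with the same central character, both of
infinite codimension. This never happens in the enveloping algebra of a semisimple
Lie algebra.
\end{example}

\section{The symplectic case}\label{sec:symp}

Now let $N=2n\geqslant4$ and let all blocks of $\pb$ have size two. We write
$\Sigma^0$ for $\Sigma_\pb$; it is the subgroup of $\Sigma^+$ generated by
$\vs_1,\vs_3,\dots,\vs_{2n-1}$. For odd $i$ a direct calculation gives
\[
\psi(x_{i+1,i+1}\,x_{ii}-q^2x_{i+1,i}\,x_{i,i+1})=(b_{ii}\,b_{i+1,i+1})^2.
\]
So the determinant conditions in $\Ac_\pb$ say that these quadratic elements equal
$1$. Comparing with the definition in \cite[Section~4]{mr}, we find that
\[
\U'_q(\spa_{2n})=\Ac_\pb[\,x_{12}^{-1},x_{34}^{-1},\dots,x_{2n-1,2n}^{-1}\,],
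\]
where the generator matrix of \cite{mr} is $q^{3/2}X$. The inverted elements are
normal by Lemma~\ref{lem:corner}, and the algebra is noetherian. The quotient map
$\Ac\to\Ac_\pb$ makes $\Zr$ a central subalgebra of $\U'_q(\spa_{2n})$ too. Note that
$d=x_{22}x_{44}\cdots x_{2n,2n}$ in $\Ac_\pb$.

For an ideal $P$ of $\U'_q(\spa_{2n})$, let $P'$ be its preimage in $\Ac$ and put
$\widetilde P=\delta_\Bc^{-1}(\Bc\ot P')$, where $\Bc$ refers to the full group $\SL_N$.
By Lemma~\ref{lem:reg}(i), $\widetilde P$ is the largest stable ideal of $\Ac$ contained
in $P'$. A highest vector lies in $\widetilde P$ if and only if it lies in $P'$.

\begin{lem}\label{lem:symp}
The map $P\mapsto P\cap\Ac_\pb$ is an isomorphism from the ordered set of prime
ideals of $\U'_q(\spa_{2n})$ onto that of stable primes of $\Ac_\pb$. A prime ideal
has finite codimension if and only if it contains a power of $d$.
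\end{lem}

\begin{proof}
Let $i$ be odd and let $a$ have weight $\nu$. The relation \eqref{mom} for the block
$\{i,i+1\}$ gives $q^{\nu_i}a\,x_{i,i+1}=q^{\nu_{i+1}}x_{i,i+1}\,a$ and
\[
x_{i,i+1}\,\rho'(a)_{i+1,i}=q^{\nu_i}[a,x_{ii}],\qquad
\rho(a)_{i+1,i}\,x_{i,i+1}=q^{\nu_{i+1}}[x_{i+1,i+1},a].
\]
Hence the intersection of any ideal of $\U'_q(\spa_{2n})$ with $\Ac_\pb$ is stable.
For a prime ideal this intersection is prime. Conversely, by
Lemmas~\ref{lem:reg}(ii) and \ref{lem:corner}, a stable prime of $\Ac_\pb$ is
recovered from its localization. This localization is prime because all ideals come
from stable ones.

If $P$ has finite codimension, then only finitely many weights occur in the
quotient, and so $d$ is nilpotent there. Conversely, let $d^m\in P$. Then
$d^m\in\widetilde P$, and by Theorem~\ref{thm:minors} the ideal $\widetilde P$ contains
a power of $x_{NN}$. Being stable, it contains powers of all the $x_{jj}$, and so
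does $P$. For odd $i$ the defining relations give
\[
x_{i+1,i+1}\,x_{ii}-q^2x_{ii}\,x_{i+1,i+1}=(q^2-1)(q\,x_{i,i+1}^2-1).
\]
Thus the entries of the block together with $x_{i,i+1}^{-1}$ generate an image of
$\U_q(\sll_2)$, in which $x_{i+1,i+1}$ is a Chevalley generator. As this generator is
nilpotent modulo $P$, the image modulo $P$ is finite-dimensional. In particular, the
$x_{i,i+1}$ are algebraic modulo $P$. Then only finitely many weights occur in the
quotient, so the generators outside the diagonal blocks are nilpotent. Since the
ordered monomials span, $P$ has finite codimension.
\end{proof}

\begin{thm}\label{thm:symp}
The map $P\mapsto\pi(P\cap\Ac_\pb)$ is an isomorphism from the ordered set of prime
ideals of infinite codimension in $\U'_q(\spa_{2n})$ onto the ordered set of
$\Sigma^0$-orbits of prime ideals of $\U'_q(\oa_{2n})$. It preserves the intersections
with $\Zr$, and primitive ideals correspond to primitive ideals. All these orbits are
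single ideals except for those of the annihilators of the representations of
nonclassical type.
\end{thm}

\begin{proof}
The isomorphism is given by Lemma~\ref{lem:symp} and Theorem~\ref{thm:transfer}. It
preserves the intersections with $\Zr$ by \eqref{hw}. The last claim is contained in
Proposition~\ref{prop:signs}.

By the proof of Theorem~\ref{thm:main}, a prime ideal of $\Uc$ is primitive exactly
when it contains some $\ker\chi$. A primitive ideal of $\U'_q(\spa_{2n})$ also
contains some $\ker\chi$. So it remains to show that a prime ideal $P$ of infinite
codimension containing $\ker\chi$ is primitive. It is an intersection of primitive
ideals $P_1$, and only finitely many of them have infinite codimension. If $P_1$ has
finite codimension, then $\widetilde P_1$ is a stable prime of $\Ac$ containing
$\ker\chi$ and a power of $d$. By the proof of Theorem~\ref{thm:main}, it corresponds
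to the exceptional ideal of $\U(\lf)$, and so it does not depend on $P_1$. Hence one
power of $d$ lies in all $P_1$ of finite codimension, while it does not lie in $P$.
As $P$ is prime, it must be one of the remaining ideals $P_1$.
\end{proof}

The finite-dimensional irreducible representations of $\U'_q(\spa_{2n})$ are known
from \cite{m}, so Theorems~\ref{thm:main} and \ref{thm:symp} describe all its
primitive ideals. Those of infinite codimension are given as follows.

\begin{cor}\label{cor:symp}
Let $(\lf,\la)$ be attached to $\chi$. The $\Sigma^+$-orbits of the primitive ideals
of infinite codimension in $\U'_q(\spa_{2n})$ which contain $\ker\chi$ form an ordered
set isomorphic to $\Prim^\circ_\la\,\U(\lf)$. An ideal of finite codimension
containing $\ker\chi$ can be proper only if $\lf=\spa_{2n}$ and $\la$ is regular
integral.
\end{cor}

\begin{proof}
The map of Theorem~\ref{thm:symp} commutes with the sign changes, so the first claim
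follows from Theorem~\ref{thm:main}. By the last proof, an ideal as in the second
claim forces $\U(\lf)$ to have an exceptional ideal.
\end{proof}

\section*{Appendix}
\setcounter{section}{7}
\setcounter{equation}{0}
\setcounter{thm}{0}

It remains to show that the homomorphism $\kappa$ of Proposition~\ref{prop:kappa} is
surjective. We use a degree argument which is familiar from the Riemann--Hilbert
problem.

\begin{lem}\label{lem:rh}
Let elements $a_1,\dots,a_r$ generate a finite-dimensional unital algebra $A$. Suppose
that their eigenvalues and those of their sum lie in $\hbar\La$. Then $A$ is spanned
by the monodromy group of any solution with values in $A^\times$ of the equation
\[
\frac{dG}{dw}=\sum_j\frac{a_j}{w-w_j}\,G,
\]
where the points $w_j$ are distinct.
\end{lem}

\begin{proof}
Changing the solution conjugates the group by a unit, so we may assume that $G=1$ at
a base point. The span $A'$ of the monodromy group determines a flat subbundle of the
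trivial bundle with fiber $A$. As the singularities are regular, it extends to a
holomorphic subbundle on the projective line which is preserved by the logarithmic
connection. Its degree is minus the sum of the traces of the residues on it. So the
degree lies in $\hbar\La\cap\ZZ=0$. A subbundle of degree zero in a trivial bundle is
constant. Hence $A'$ is stable under left multiplication by each $a_j$. Since
$1\in A'$, we get $A'=A$.
\end{proof}

Let $\Ec'$ be the image of $\kappa$. Consider the morphisms \eqref{mate} with
$f\in\Ec'(W'')$. Since $\Ec'$ is a subalgebra, they form a linear subcategory $\Mc'$
of $\Mc$. It contains the morphisms of $\Cc$, it is closed under the operation
$h\mapsto h\odot1$ with the associators inserted, and
$\Hom_{\Mc'}(M\odot W,M)=\Ec'(W)$. We have to prove that the last space is all of
$\Hom_L(W,M)$.

By the definition of $\kappa(x)$, the subcategory contains $K_{M,V}$. By \eqref{oct}
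and \eqref{mult} it contains $K_{M,W}$ for all tensor powers $W$ of $V$, and then for
all $W$ by naturality. The composition of $m$ successive morphisms $K$ is the
endomorphism $q^{-m\Omega}$ of $M\odot W$. The function $z\mapsto q^{-mz}$ is
injective on $\La$ and has nonzero derivative, so $\Omega$ is a polynomial in this
endomorphism. Therefore $\Mc'$ contains $\Omega$. It also contains
$K_{M,W}\,q^{\Omega}$, which is the identity map of vector spaces
$M\ot W\to M\ot W^\si$.

Next we show that $\Psi=\Psi_{M,W,W'}$ belongs to $\Mc'$, when it is regarded as an
endomorphism of $M\ot W\ot W'$. Let $A'$ be the endomorphism algebra of
$M\odot(W\ot W')$ in $\Mc'$, and let $A$ be the algebra generated by the residues of
\eqref{kz}. The solutions $G_0$ and $G_1$ take values in $A$, so $\Psi\in A$. The
monodromy of $G_0$ around $0$ is $q^{-m\Omega}\ot1$. To reach the point
$e^{2\pi\ii j/m}$, rotate near $0$ and then move along the radius. The monodromy along
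the resulting loop is
\[
(K^j\ot1)^{-1}\,\Psi_j^{-1}\,c^2\,\Psi_j\,(K^j\ot1),
\]
where $\Psi_j$ and $c^2$ are the associator and the double braiding for $W^{\si^j}$
and $W'$. These loops generate the fundamental group. Each of their monodromy
operators is composed of the morphisms $K^{\pm1}\odot1$ and $c$, and so it lies in
$\Psi^{-1}A'\Psi$. By Lemma~\ref{lem:rh} we get $A\subset\Psi^{-1}A'\Psi$. Hence
$\Psi\in A'$, and also $\Psi^{-1}\in A'$ because $A'$ is finite-dimensional.

Consequently $\Mc'$ is closed under the ordinary operation $h\mapsto h\ot1$. So the
spaces $\Ec'(W)$ are closed under the ordinary products $f'\circ(f\ot1)$ and under
composition with homomorphisms of $\sll_N$-modules. They contain the form $\beta$,
which is the composition of the identity map $M\ot V\ot V\to M\ot V^\si\ot V$ with a
morphism of $\Cc$. Since $\si$ is semisimple, the orbit $\SL_N/L$ of $\beta$ is closed
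in the space of bilinear forms. Hence every $L$-invariant functional on a module $W$
is a sum of compositions of homomorphisms of $\sll_N$-modules with tensor powers of
$\beta$. By duality, $\Mc'$ contains all homomorphisms of $L$-modules $W\to W'$.

In particular, $\Mc'$ contains the action of the Casimir element of $\lf$ on $V$.
Subtracting it from $\Omega$, we obtain the action of the Casimir tensor of $\lf$ on
$M\ot V$. By duality this gives an element of $\Ec'(V\ot V^*)$ whose restriction to
$\lf\subset V\ot V^*$ is the natural map $\lf\to M$. Its powers give the
multiplication maps $\lf^{\ot j}\to M$. Any $L$-homomorphism $W\to M$ factors through
a finite sum of these maps, and so it belongs to $\Ec'(W)$. Thus $\Ec'=\Ec$.
\qed

\end{document}
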